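\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\xR}{\mathcal{R}}
\newcommand{\xD}{\mathcal{D}}
\newcommand{\xC}{\mathcal{C}}
\newcommand{\xS}{\mathcal{S}}
\newcommand{\xE}{\mathcal{E}}
\newcommand{\cb}[1]{\langle #1 \rangle}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\yd}[1]{\overline{#1}}

\title{Duplicating Rules in Canonical Systems for Semigroup Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study canonical term rewrite systems for semigroup theories, that is,
for equational theories of one associative operation without constants.
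Baader asked whether such a system can be reduced without being length
decreasing (Problem~57 in the RTA list of open problems). We answer the
question affirmatively with a system of five rules. Its theory has no length
decreasing canonical system, and no system which is canonical modulo
associativity, even if infinitely many rules are allowed. Furthermore, we
show that duplicating rules can simulate string rewriting. As a consequence,
it is undecidable whether a finitely based semigroup theory has a canonical
term rewrite system. This already holds for theories in which every
sufficiently long word equals its prefix of a given length.
\end{abstract}

\section{Introduction}

Since the work of Knuth and Bendix \cite{KB70}, canonical rewrite systems
have been a standard means of deciding equational theories. If the theory
contains the associative law, there are two ways to proceed. One can orient
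the law and treat it like any other rule of a term rewrite system (TRS).
Alternatively, one can rewrite modulo associativity, following the general
treatment of built-in equations in \cite{H80,PS81,JK86}. For theories of
semigroups, the second approach amounts to rewriting words, where a variable
in a rule stands for an arbitrary nonempty word.

Baader \cite{B90} compared the two approaches and determined which varieties
of idempotent semigroups have finite canonical systems of either kind. A
terminating word rewrite system can never make a word longer. For TRSs this
is not clear, because a duplicated subterm ceases to be a subterm once its
brackets are rearranged. Baader's question whether there is a semigroup
theory, without constants, that has a reduced canonical TRS which is not
length decreasing was included by Dershowitz, Jouannaud and Klop in their
1993 collection of open problems \cite{DJK93}. It is Problem~57 of the RTA
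list \cite{RTA}, where no solution is recorded.

This article shows that such a theory exists, and that the TRS can be chosen
finite. The duplicating rule in our example cannot be avoided by passing to
another canonical TRS, and the theory has no canonical word rewrite system.
We then show that the phenomenon is strong enough to make the existence of a
canonical TRS undecidable. The corresponding result for finitely presented
monoids is classical and derives from monoids with an undecidable word
problem, see \cite{BO93}. That route is closed here, as all our theories are
locally finite and have a simple decision procedure. The difficulty lies
entirely in the termination of the rewrite steps that lead to the normal
forms.

Section~\ref{sec:preliminaries} fixes notation. In Section~\ref{sec:criteria}
we describe normal forms and provide the tools for proving confluence and
termination. Baader's problem is solved in Section~\ref{sec:baader}
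(Theorem~\ref{thm:baader}), and Section~\ref{sec:undecidability} contains the
undecidability result (Theorem~\ref{thm:undecidable}).

\section{Preliminaries}
\label{sec:preliminaries}

We refer to \cite{BN98} for the basics of term rewriting and only introduce
what is specific to semigroups.

\subsection{Terms and Words}

All terms are built from a countably infinite set of variables and one binary
symbol, written as an infix dot. A \emph{word} is a finite sequence of
variables, nonempty unless stated otherwise. The \emph{yield} $\yd{t}$ of a
term $t$ is the word of its variable occurrences from left to right. We write
$|w|$ for the length of a word $w$ and $|w|_x$ for the number of occurrences
of $x$ in $w$, and put $|t| = |\yd{t}|$ and $|t|_x = |\yd{t}|_x$. A
\emph{word substitution} $\theta$ maps variables to nonempty words, and
$\theta(w)$ is called an \emph{instance} of $w$.

The \emph{right comb} of a nonempty sequence of terms is
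\[
\cb{t_1 t_2 \cdots t_n} \,=\, t_1 \cdot (t_2 \cdot (\cdots (t_{n-1} \cdot
t_n) \cdots))
\]
and \emph{left combs} are defined symmetrically. Juxtaposition and exponents
always denote concatenation of sequences. For example,
$\cb{x^2y} = x \cdot (x \cdot y)$. If $w$ is a word over $\{x,y\}$ then
$w(s,t)$ is the sequence obtained by replacing $x$ with $s$ and $y$ with $t$.

\subsection{Rewrite Systems}

A \emph{semigroup theory} is an equational theory on these terms which
contains $(x \cdot y) \cdot z \approx x \cdot (y \cdot z)$. Whether an
equation holds in it depends only on the yields of its sides, so we also
regard it as an equivalence relation on words. A TRS is \emph{canonical} if
it is terminating and confluent. It is a TRS \emph{for} the theory $\xE$ if
its conversion relation is $\xE$. A TRS $\xR$ is \emph{reduced} if for every
rule $\ell \to r \in \xR$ the term $r$ is a normal form of $\xR$ and $\ell$
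is a normal form of $\xR \setminus \{\ell \to r\}$. In particular, all proper
subterms of left-hand sides are then in normal form. Every theory with a
finite canonical TRS has a finite reduced canonical TRS \cite{M83}. TRSs may
be infinite unless stated otherwise.

\begin{defi}
A TRS is \emph{length decreasing} if $s \to t$ implies $|s| \geq |t|$.
Equivalently, $|\ell|_x \geq |r|_x$ for every rule $\ell \to r$ and every
variable $x$.
\end{defi}

The inequality is weak because the associativity rule preserves length. Our
examples violate it, and hence also every stricter version of the definition.
Note that it is essential to consider rewrite steps. The mere inequality
$|\ell| \geq |r|$ holds in every reduced canonical TRS for a semigroup theory
by Lemma~\ref{lem:nf} below.

A \emph{word rewrite system} is a set of pairs $u \to v$ of words. It
rewrites $p\,\theta(u)\,q$ to $p\,\theta(v)\,q$ for all word substitutions
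$\theta$ and possibly empty words $p$ and $q$. This is rewriting modulo
associativity. Again, canonical means terminating and confluent.

\section{Confluence and Termination Criteria}
\label{sec:criteria}

The observations in this section are elementary and we claim no novelty for
them. Proofs are included to keep the article self-contained.

\subsection{Normal Forms}

Apart from degenerate cases, a semigroup theory determines its normal forms
up to the direction of bracketing.

\begin{lem}
\label{lem:nf}
Let $\xC$ be a canonical TRS for a semigroup theory $\xE$.
\begin{enumerate}
\item
No term is shorter than its normal form.
\item
If $xyz$ is not equal in $\xE$ to a shorter word then the following statement
or its mirror image for left combs holds. We have
$(x \cdot y) \cdot z \to_\xC^+ x \cdot (y \cdot z)$, and $\cb{w}$ is a normal
form whenever $w$ has minimal length in its $\xE$-class.
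\end{enumerate}
\end{lem}

\begin{proof}
Suppose both $(x \cdot y) \cdot z$ and $x \cdot (y \cdot z)$ are reducible.
Then all normal forms have length at most two. Since variables are normal
forms, (1) holds, and the hypothesis of (2) fails.

Otherwise we may assume by symmetry that $x \cdot (y \cdot z)$ is a normal
form. Then $(x \cdot y) \cdot z$ rewrites to it, so every normal form is the
right comb of a word. Let $w$ be a word and $\cb{w'}$ the normal form of
$\cb{w}$, which is also the normal form of every term with yield $w$. If
$w' \neq w$ then identifying all variables gives
$\cb{x^{|w|}} \to_\xC^+ \cb{x^{|w'|}}$. By termination, the first term is not
a subterm of the second, so $|w'| < |w|$. This proves both claims.
\end{proof}

\subsection{Invariants}

We write $\mathsf{A}$ for the rule
$(x \cdot y) \cdot z \to x \cdot (y \cdot z)$. Instead of enumerating
critical pairs, we establish confluence by describing normal forms on the
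level of words.

\begin{lem}
\label{lem:invariant}
Let $\xR$ be a TRS containing $\mathsf{A}$, and let $\nu$ be a map from words
to words such that
\begin{enumerate}
\item
$\nu(p\,\theta(\yd{\ell})\,q) = \nu(p\,\theta(\yd{r})\,q)$ for all rules
$\ell \to r \in \xR$, word substitutions $\theta$ and possibly empty words
$p$ and $q$, and
\item
$\nu(w) = w$ whenever $\cb{w}$ is a normal form.
\end{enumerate}
Then $\nu$ is constant on the classes of the theory of $\xR$. If $\xR$ is
terminating then it is canonical.
\end{lem}

\begin{proof}
By (1), $s \to t$ implies $\nu(\yd{s}) = \nu(\yd{t})$, which gives the first
claim. Because of $\mathsf{A}$, two convertible normal forms have the shape
$\cb{w}$ and $\cb{w'}$ for words $w$ and $w'$. From (2) we obtain
$w = \nu(w) = \nu(w') = w'$. A terminating TRS in which convertible normal
forms coincide is confluent.
\end{proof}

Our theories forget everything that follows the first occurrence of certain
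patterns.

\begin{defi}
Given a set $F$ of words, a word is \emph{absorbing} if it has a factor which
is an instance of a member of $F$. We write $\cut(w)$ for the shortest
absorbing prefix of $w$, and put $\cut(w) = w$ if there is none. A
\emph{truncation rule} is a rule $\cb{gz} \to \cb{g}$ where $g$ is a word and
$z$ a variable which does not occur in $g$.
\end{defi}

Absorbing words are closed under taking instances and under extension on both
sides. Moreover, words with a common absorbing prefix have the same value
under $\cut$. So if $\nu(w)$ depends only on $\cut(w)$, then condition (1) of
Lemma~\ref{lem:invariant} holds for all truncation rules with absorbing $g$.
It trivially holds for $\mathsf{A}$.

\subsection{Rewriting Along the Spine}

Every term $s$ can be written uniquely as $\cb{t_1 \cdots t_n z}$ with
$n \geq 0$ and a variable $z$. We call $t_1, \dots, t_n$ the \emph{entries}
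of $s$ and write $\ent(s)$ for their sequence. A rewrite step either takes
place inside an entry, or it contracts a subterm $\cb{t_i \cdots t_n z}$. In
the latter case it is a \emph{spine step}.

For a given finite TRS, let $\succ$ be the transitive closure of the union of
the rewrite relation and the proper superterm relation. It is well known that
$\succ$ is well-founded on terminating terms, and that all terms below a
terminating term are terminating. By K\"onig's lemma there are only finitely
many of them.

\begin{defi}
Let $\alpha$, $\beta$ and $\gamma$ be possibly empty sequences of terms, and
let $t$ be a term with $t \succ t'$ for all members $t'$ of $\gamma$. A
\emph{decay of $t$} transforms $\alpha\,t\,\beta$ either into
$\alpha\,\gamma\,\beta$, provided $\gamma$ is nonempty, or into
$\alpha\,\gamma$.
\end{defi}

\begin{lem}
\label{lem:decay}
Steps inside an entry, spine steps with $\mathsf{A}$ and spine steps with a
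truncation rule act on the sequence of entries as decays.
\end{lem}

\begin{proof}
A step of the first kind replaces an entry by a reduct. A step of the second
kind replaces an entry $t_1 \cdot t_2$ by the two entries $t_1$ and $t_2$. A
step of the third kind contracts a subterm $\cb{s_1 \cdots s_k r}$ to
$\cb{s_1 \cdots s_k}$. It replaces the entry $s_k$ by $\ent(s_k)$ and deletes
all later entries.
\end{proof}

As usual in termination proofs (see e.g.\ \cite{AG00}), it suffices to
exclude infinite rewrite sequences that start from a term whose proper
subterms are terminating. In our systems every entry after a step is equal to
or below an entry before the step. Hence all entries which occur in such a
sequence are terminating, and they form a finite set.

\section{Baader's Problem}
\label{sec:baader}

The obstacle to duplication is that associativity can dissolve one copy of a
duplicated term and so restore the redex. As in Toyama's well-known
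counterexample \cite{T87}, the loop arises from treating the copies
differently.

\begin{exa}
\label{exa:loop}
The rule $\cb{x^3y} \to \cb{xy^2}$ is not terminating in the presence of
$\mathsf{A}$. For $t = x \cdot x$ we have
$\cb{x\,x\,x\,t} \to \cb{x\,t\,t} \to_{\mathsf{A}} \cb{x\,x\,x\,t}$.
\end{exa}

\subsection{The Rewrite System}

\begin{defi}
The TRS $\xD$ consists of $\mathsf{A}$ and the four rules
\begin{align*}
\cb{x_1 x_2 \cdots x_9\,z} &\,\to\, \cb{x_1 x_2 \cdots x_9}
\tag{$\mathsf{T}_1$} \\
\cb{x_0\,x^3 y^3\,z} &\,\to\, \cb{x_0\,x^3 y^3} \tag{$\mathsf{T}_2$} \\
\cb{x^3 y^5\,z} &\,\to\, \cb{x^3 y^5} \tag{$\mathsf{T}_3$} \\
\cb{x^3 y^3\,xyx} &\,\to\, \cb{x^3 y^5} \tag{$\mathsf{D}$}
\end{align*}
Its equational theory is denoted by $\xE_\xD$.
\end{defi}

The variable $y$ occurs four times on the left of $\mathsf{D}$ and five times
on the right. Termination will hold because the rule also closes a gap
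between occurrences of $y$. The common prefix $x^3y^3$ takes care of
confluence. If we put a variable in front of it, identify $x$ with $y$, or
substitute a longer word, then the truncation rules remove the part in which
the two sides differ.

\begin{exa}
\label{exa:growth}
Substituting a term $t$ for $y$ in $\mathsf{D}$ gives a step from length
$4|t| + 5$ to length $5|t| + 3$, which is an increase as soon as
$|t| \geq 3$. The growth along rewrite sequences is not even linearly
bounded. Let $t_0 = t_0' = y$ and
\[
t_{j+1} \,=\, \cb{x^3\,t_j^3\,x\,t_j\,x} \qquad\qquad
t_{j+1}' \,=\, \cb{x^3\,(t_j')^5}
\]
Then $t_j \to_\xD^* t_j'$ with $|t_j| < 3 \cdot 4^j$ and $|t_j'| \geq 5^j$.
\end{exa}

\subsection{Canonicity}

\begin{lem}
\label{lem:Dreduced}
The TRS $\xD$ is reduced.
\end{lem}

\begin{proof}
Both sides of $\mathsf{A}$ are too short for the other rules, and
$\mathsf{A}$ does not apply to right combs of words. When one of the other
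rules applies to such a comb, all variable occurrences of its left-hand side
except the last are matched with variables. Hence $\mathsf{T}_2$,
$\mathsf{T}_3$ and $\mathsf{D}$ do not apply to the sides of $\mathsf{T}_1$,
which are linear. Rule $\mathsf{T}_1$ needs length ten, which only its own
left-hand side has.

It remains to compare $\mathsf{T}_2$, $\mathsf{T}_3$ and $\mathsf{D}$. The
last two need length nine. So they could only apply to each other's left-hand
side at the root, and this fails at the seventh variable. Rule $\mathsf{T}_2$
needs a factor $a^3b^3$, for not necessarily distinct variables $a$ and $b$,
which is neither a prefix nor a suffix. None of the words $x_0x^3y^3$,
$x^3y^5$, $x^3y^5z$ and $x^3y^3xyx$ has such a factor.
\end{proof}

\begin{lem}
\label{lem:Dterminating}
The TRS $\xD$ is terminating.
\end{lem}

\begin{proof}
To a sequence of terminating terms we assign a multiset as follows. A member
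of the sequence contributes two copies of itself if it equals its immediate
predecessor, and three copies otherwise. We show that every step decreases
the multiset assigned to the entries in the multiset extension of $\succ$,
which is well-founded \cite{DM79}.

Consider a decay of $t$ in $\alpha\,t\,\beta$. The contribution of $\alpha$
is unchanged, at least two copies of $t$ disappear, and the new members
contribute only terms below $t$. If $\beta$ is kept then only the
contribution of its first member can change. It can grow by at most one, and
only if that member equals $t$. So the multiplicity of $t$ drops, and only
multiplicities of terms below $t$ increase.

By Lemma~\ref{lem:decay}, the remaining case is a spine step with
$\mathsf{D}$. If $x$ and $y$ are instantiated by $s$ and $t$, it transforms
the entries
\[
\alpha\,s^3t^3\;s\,t\;\ent(s) \qquad\text{into}\qquad
\alpha\,s^3t^3\;t\;\ent(t)
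\]
The part after $\alpha\,s^3t^3$ contributes at least three copies of $t$
before the step, both for $s \neq t$ and for $s = t$. After the step it
contributes two copies of $t$ and otherwise only terms below $t$.
\end{proof}

For confluence, let $F = \{x_1 \cdots x_9,\ x_0x^3y^3,\ x^3y^5\}$ and define
\[
\nu(w) \,=\, \begin{cases}
a^3b^5 & \text{if $\cut(w) = a^3b^3aba$ for variables $a \neq b$} \\
\cut(w) & \text{otherwise}
\end{cases}
\]
Note that $|\nu(w)| \leq |w|$. An instance of $x^3y^3$ in which $x$ or $y$ is
replaced by more than one variable has length at least nine. Therefore a word
of length at most eight is absorbing if and only if it has a factor
$c\,a^3b^3$ or $a^3b^5$ for some variables $a$, $b$ and $c$.

\begin{lem}
\label{lem:Dinvariant}
The map $\nu$ satisfies the conditions of Lemma~\ref{lem:invariant} for
$\xD$.
\end{lem}

\begin{proof}
Condition (1) only has to be verified for $\mathsf{D}$. Consider
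\[
w_1 \,=\, p\,\theta(x^3y^3xyx)\,q \qquad\qquad
w_2 \,=\, p\,\theta(x^3y^5)\,q
\]
If $p$ is nonempty, or $|\theta(x)| \geq 2$, or $|\theta(y)| \geq 2$, then the
common prefix $p\,\theta(x^3y^3)$ is absorbing. So let $p$ be empty, and let
$\theta(x) = a$ and $\theta(y) = b$ be variables. If $a = b$ then $a^7$ is a
common absorbing prefix. If $a \neq b$ then neither $a^3b^3ab$ nor $a^3b^4$
is absorbing. Hence $\cut(w_1) = a^3b^3aba$ and $\cut(w_2) = a^3b^5$, and so
$\nu(w_1) = a^3b^5 = \nu(w_2)$.

For condition (2), let $\cb{w}$ be a normal form. No proper prefix of $w$ is
absorbing, since otherwise one of the three truncation rules would apply.
Thus $\cut(w) = w$. As $\mathsf{D}$ does not apply either, $\nu(w) = w$.
\end{proof}

Combining Lemmata~\ref{lem:invariant}, \ref{lem:Dreduced},
\ref{lem:Dterminating} and~\ref{lem:Dinvariant} with
Example~\ref{exa:growth}, we obtain the answer to Baader's question.

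\begin{thm}
\label{thm:baader}
The TRS $\xD$ is a finite reduced canonical TRS for the semigroup theory
$\xE_\xD$, and it is not length decreasing. \qed
\end{thm}

\subsection{Other Presentations}

Duplication is a property of the theory rather than of the chosen rules.

\begin{thm}
\label{thm:other}
The theory $\xE_\xD$ has neither a length decreasing canonical TRS nor a
canonical word rewrite system, finite or infinite.
\end{thm}

\begin{proof}
The map $\nu$ is constant on $\xE_\xD$-classes and does not increase length.
Hence its fixed points $xyz$ and $x^3y^5$ have minimal length in their
classes. By Lemma~\ref{lem:nf}(2), every canonical TRS for $\xE_\xD$ rewrites
$\cb{x^3y^3xyx}$ to a term with yield $x^3y^5$. This increases the number of
occurrences of $y$, which is impossible in a length decreasing TRS.

Now let $u \to v$ be a rule of a terminating word rewrite system. If
$|u| \leq |v|$, or $|u|_a < |v|_a$ for some variable $a$, then substituting
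suitable powers of $x$ for the variables gives a step $x^i \to x^j$ with
$i \leq j$. Such a step can be repeated forever. So all steps shorten words,
and none increases the number of occurrences of a variable. In a canonical
word rewrite system for $\xE_\xD$, the first property makes $x^3y^5$ the
normal form of $x^3y^3xyx$. This contradicts the second property.
\end{proof}

So orienting associativity can succeed for a theory for which completion
modulo associativity cannot succeed with any order or strategy.

\section{Undecidability}
\label{sec:undecidability}

We now put the effect of Example~\ref{exa:loop} to use. Duplicating rules
perform computation steps, and associativity supplies the variables which
these steps consume.

The reduction starts from ordinary string rewrite systems (SRSs), whose
letters are constants. Caron \cite{C91} showed that termination is
undecidable for length-preserving SRSs. We need the following refinement.

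\begin{thm}[\cite{SW08}]
\label{thm:SW}
It is undecidable whether a finite SRS in which both sides of every rule have
length two is terminating on all strings. \qed
\end{thm}

\subsection{Encoding}

Throughout this section, $\xS$ is an SRS over $\Sigma = \{1,\dots,k\}$ with
rules $e_i e_i' \to f_i f_i'$ for $1 \leq i \leq m$, where $m \geq 1$. Let
\[
h \,=\, 2m + 2 \qquad\qquad M \,=\, h + k + 3 \qquad\qquad L \,=\, 2M + 22
\]
For positive integers $n_1, \dots, n_j$ we define the word
\[
[n_1,\dots,n_j] \,=\, y^{n_1}\,xx\,y^{n_2}\,xx \cdots xx\,y^{n_j}
\]
and call its maximal blocks of $y$ its \emph{runs}. For $e \in \Sigma$ we
abbreviate the two numbers $M + e, M - e$ to $\hat{e}$. The $i$-th rule of
$\xS$ is represented by the words
\begin{align*}
u_i &\,=\, [\,L,\ h, 1,\ \hat{e}_i,\ L,\ h-1-i, i, 1,\ \hat{e}_i',\ L\,] \\
v_i &\,=\, [\,L,\ h, 1,\ \hat{f}_i,\ L,\ h+2,\ \hat{f}_i',\ L\,]
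\end{align*}
Runs of length $L$ separate cells, and each cell consists of a short control
field followed by the code of a letter. All $u_i$ have the same length, which
we call $n$. We have $|u_i|_x = 22$, $|v_i|_x = 18$ and
$|v_i|_y = |u_i|_y + 2$, so $|v_i| = n - 2$. All these words have the proper
prefix
\[
P \,=\, y^L\,xx\,y^h\,xx
\]
which takes over the role of $x^3y^3$.

\begin{defi}
Let $F$ consist of the words
\[
z_1 \cdots z_{n+2} \qquad z_1z_2\,P \qquad z\,P(x_1x_2,y) \qquad
z\,P(x,y_1y_2) \qquad z\,v_i\,z' \quad (1 \leq i \leq m)
\]
The TRS $\xR_\xS$ consists of $\mathsf{A}$, the truncation rules
$\cb{gz} \to \cb{g}$ for all absorbing words $g$ over
$\{z_1,\dots,z_{n+2}\}$ of length at most $n + 2$, and the \emph{main rules}
\[
\cb{z\,u_i\,z'} \,\to\, \cb{z\,v_i\,z'} \qquad (1 \leq i \leq m)
\]
Its equational theory is denoted by $\xE_\xS$.
\end{defi}

The TRS $\xR_\xS$ is finite and computable from $\xS$. In $\xE_\xS$, every
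word longer than $n + 2$ equals its prefix of length $n + 2$.

\subsection{Uniqueness of Normal Forms}

We first show that $P$ cannot be matched in unintended ways.

\begin{lem}
\label{lem:isolated}
Let $w$ be one of the words $u_i$ and $v_i$. If $\theta(P)$ occurs as a
factor of $w$ then $\theta(x) = x$, $\theta(y) = y$, and the occurrence is a
prefix of $w$.
\end{lem}

\begin{proof}
Runs which directly follow a run of length $L$ have length $h$, $h + 2$ or
$h - 1 - i$. These numbers lie between $m + 1$ and $h + 2$. Every other run
has length at most $m$, or between $h + 3$ and $M + k$, or $L$. Since
$M + k < L - h < L$, we have the following two facts:
\begin{enumerate}
\item[(a)]
a run directly follows a run of length $L$ if and only if its length is
between $m + 1$ and $h + 2$,
\item[(b)]
no run has length $L - h$.
\end{enumerate}
Let $X = \theta(x)$ and $Y = \theta(y)$, so that $\theta(P) = Y^LXXY^hXX$. As
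$|w|_x < L$, the word $Y$ does not contain $x$. No run is longer than $L$, so
$Y = y$ and $Y^L$ is a complete run. Hence $X$ starts with $x$.

Suppose $|X| \geq 2$. Then $X$ starts with $xx$. It ends with $y$, because
$XX$ is a factor of $w$ and $xxx$ is not. The first and the third copy of $X$
in $\theta(P)$ start with $x$ and are followed by $x$, so their maximal
blocks of $y$ are complete runs of $w$. The first run in the first copy
directly follows $Y^L$. The first run in the third copy has the same length,
so by (a) it also directly follows a run of length $L$. That run consists of
the last block of the second copy together with $Y^h$. Hence the last block
of $X$ has length $L - h$. In the first copy this block is a complete run,
which contradicts (b).

Therefore $X = x$, and the run following $Y^L$ has length $h$. Only the
second run of $w$ has this length, so the occurrence is a prefix.
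\end{proof}

\begin{lem}
\label{lem:notabsorbing}
If $a$, $b$ and $c$ are variables with $a \neq b$ then neither $c\,u_i(a,b)$
nor $c\,v_i(a,b)$ is absorbing.
\end{lem}

\begin{proof}
After renaming we may assume that $a = x$ and $b = y$. Let $w$ be $u_i$ or
$v_i$. The word $c\,w$ is too short to contain an instance of
$z_1 \cdots z_{n+2}$. In every other member of $F$, an instance of $P$ is
preceded by at least one variable. So in any occurrence in $c\,w$, this
instance lies within $w$. By Lemma~\ref{lem:isolated} it is $P$ itself and it
is preceded only by $c$. This rules out $z_1z_2\,P$, $z\,P(x_1x_2,y)$ and
$z\,P(x,y_1y_2)$. An instance of $z\,v_j\,z'$ would make $v_j$ a proper
prefix of $w$. For $w = v_i$ this is impossible because $|v_j| = |v_i|$. For
$w = u_i$ it is impossible because the seventh runs of $v_j$ and $u_i$
differ.
\end{proof}

Now define
\[
\nu(w) \,=\, \begin{cases}
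c\,v_i(a,b)\,d & \text{if $\cut(w) = c\,u_i(a,b)\,d$ for variables
$a, b, c, d$ with $a \neq b$} \\
\cut(w) & \text{otherwise}
\end{cases}
\]
This is well-defined: $b$ is the first variable of $u_i(a,b)$, $a$ is the
other one, and $i$ is the length of the eighth run of $u_i$. Again we have
$|\nu(w)| \leq |w|$.

\begin{lem}
\label{lem:Sinvariant}
The map $\nu$ satisfies the conditions of Lemma~\ref{lem:invariant} for
$\xR_\xS$. The words $xyz$ and $z\,v_i\,z'$ have minimal length in their
$\xE_\xS$-classes.
\end{lem}

\begin{proof}
Condition (1) only has to be verified for the main rules. Consider
\[
w_1 \,=\, p\,\theta(z\,u_i\,z')\,q \qquad\qquad
w_2 \,=\, p\,\theta(z\,v_i\,z')\,q
\]
If one of $p\,\theta(z)$, $\theta(x)$ and $\theta(y)$ has length at least two
then the common prefix $p\,\theta(zP)$ is absorbing. Otherwise these three
words are variables $c$, $a$ and $b$. If $a = b$ then $c\,a^{|P|+1}$ is a
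common prefix, and it is an instance of $z_1z_2\,P$. So let $a \neq b$, and
let $d$ be the first variable of $\theta(z')$. The word $c\,u_i(a,b)\,d$ is
absorbing because it has length $n + 2$, and $c\,v_i(a,b)\,d$ is an instance
of $z\,v_i\,z'$. By Lemma~\ref{lem:notabsorbing}, these two words are
$\cut(w_1)$ and $\cut(w_2)$. Hence
$\nu(w_1) = c\,v_i(a,b)\,d = \nu(w_2)$.

For condition (2), let $\cb{w}$ be a normal form. If $\cut(w)$ were a proper
prefix of $w$, it would be an absorbing word of length at most $n + 2$ and a
truncation rule would apply. So $\cut(w) = w$. As no main rule applies,
$\nu(w) = w$.

Finally, $xyz$ and $z\,v_i\,z'$ are fixed points of $\nu$, which is constant
on classes and does not increase length.
\end{proof}

Thus $\nu$ decides $\xE_\xS$, regardless of whether $\xS$ terminates.

\subsection{Simulation}

\begin{lem}
\label{lem:simulation}
If $\xE_\xS$ has a canonical TRS then $\xS$ is terminating.
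\end{lem}

\begin{proof}
Let $\xC$ be a canonical TRS for $\xE_\xS$. By Lemma~\ref{lem:Sinvariant} we
can apply Lemma~\ref{lem:nf}(2). Let $K(\alpha)$ denote the right comb or the
left comb of the sequence $\alpha$, according to which of its two
alternatives holds. Then $K(z\,v_i\,z')$ is a normal form, and so
$K(z\,u_i\,z') \to_\xC^+ K(z\,v_i\,z')$.

Let $t = x \cdot x$. For all nonempty sequences $\alpha$ and $\beta$ we have
\begin{align*}
K(\alpha\,t\,\beta) &\,\to_\xC^+\, K(\alpha\,x\,x\,\beta) \tag{$\ast$} \\
K(\alpha\,u_i(x,t)\,\beta) &\,\to_\xC^+\, K(\alpha\,v_i(x,t)\,\beta)
\tag{$\ast\ast$}
\end{align*}
Here ($\ast$) is associativity in the direction given by Lemma~\ref{lem:nf}.
To obtain ($\ast\ast$) for right combs, instantiate $z$ by the last member of
$\alpha$ and $z'$ by $K(\beta)$. For left combs, instantiate $z$ by
$K(\alpha)$ and $z'$ by the first member of $\beta$.

A \emph{code} of a string $a_1 \cdots a_j$ over $\Sigma$ is a term
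$K(z\,w(x,t)\,z')$ with
\[
w \,=\, [\,L,\ C_1,\ \hat{a}_1,\ L,\ C_2,\ \hat{a}_2,\ L,\ \dots,\ L,\ C_j,\
\hat{a}_j,\ L\,]
\]
where each control field $C_l$ is either $(h + 2)$ or $(h,1)$. By ($\ast$), a
run of length $n_1 + n_2 + 1$ with $n_1, n_2 \geq 1$ can be split into two
runs of lengths $n_1$ and $n_2$. So a control field can be changed from
$(h+2)$ to $(h,1)$, and from $(h,1)$ to $(h-1-i,i,1)$.

Suppose the $i$-th rule of $\xS$ applies to $a_l a_{l+1}$. We change $C_l$ to
$(h,1)$ if necessary, change $C_{l+1}$ to $(h-1-i,i,1)$, and apply
($\ast\ast$). The result is a code of the rewritten string. Hence an infinite
rewrite sequence in $\xS$ would give one in $\xC$.
\end{proof}

\subsection{Termination}

For the converse we have to consider arbitrary terms. Here $x$ and $y$ may be
instantiated differently from step to step, and any entry may decay at any
time. We single out one term and follow only its occurrences.

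\begin{lem}
\label{lem:Sterminating}
If $\xS$ is terminating then $\xR_\xS$ is terminating.
\end{lem}

\begin{proof}
Suppose there is an infinite rewrite sequence starting from a term whose
proper subterms are terminating. By Lemma~\ref{lem:decay}, each step acts on
the entries either as a decay or as a \emph{main step}, which replaces a
factor $u_i(s,s')$ by $v_i(s,s')$ for some terms $s$ and $s'$. Main steps
reduce the number of entries, so there are infinitely many decays. Only
finitely many terms occur as entries. Let $t$ be $\succ$-maximal among those
that decay infinitely often. After discarding finitely many steps we may
assume that no term above $t$ decays. Then no decay creates an entry $t$.

We call a main step with $s' = t$ and $s \neq t$ a \emph{$t$-step}. Since
$|v_i|_x < |u_i|_x$ and $|v_i| < |u_i|$, no other step increases the number
of entries equal to $t$. Every decay of $t$ decreases this number. So there
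are infinitely many $t$-steps.

The \emph{profile} of a term is the list of the lengths of its maximal blocks
of consecutive entries equal to $t$. An \emph{erosion} of a list of positive
integers replaces one member by zero, one or two positive integers whose sum
is smaller than that member. Every step other than a $t$-step changes the
profile by a possibly empty series of erosions:
\begin{itemize}
\item
A decay of $t$ splits, shortens or removes one block, and it may remove all
later blocks.
\item
A decay of another entry either removes all later blocks or leaves the
profile unchanged. It cannot merge blocks, because a decay which keeps the
later entries inserts at least one entry, and that entry differs from $t$.
\item
A main step with $s = s' = t$ shortens one block.
\item
A main step with $s = t \neq s'$ replaces eleven consecutive blocks of length
two by nine. No other block is affected, as $u_i$ and $v_i$ start and end
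with $y$.
\item
A main step with $s \neq t$ and $s' \neq t$ leaves the profile unchanged.
\end{itemize}
A $t$-step with the $i$-th main rule replaces a factor
\begin{align*}
& L',\ h, 1,\ \hat{e}_i,\ L,\ h-1-i, i, 1,\ \hat{e}_i',\ L''
\intertext{of the profile, where $L', L'' \geq L$, by}
& L',\ h, 1,\ \hat{f}_i,\ L,\ h+2,\ \hat{f}_i',\ L''
\end{align*}

We call a number \emph{large} if it exceeds $h + 2$. Every $\hat{e}$ consists
of two large numbers with sum $2M$. Hence $t$-steps preserve the sum of the
large members of the profile. Eroding a large member decreases this sum, and
eroding any other member has no effect on the subsequence of large members.
So after discarding finitely many further steps, this subsequence is changed
only by $t$-steps.

We decode the subsequence of large members as a string over $\Sigma$. Each
segment between two consecutive members of size at least $L$ contributes one
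letter, namely $e$ if the segment is $\hat{e}$ for some $e \in \Sigma$, and
$1$ otherwise. A $t$-step with the $i$-th main rule replaces a factor
$e_ie_i'$ of this string by $f_if_i'$, and all other steps leave the string
unchanged. We obtain an infinite rewrite sequence in $\xS$, a contradiction.
\end{proof}

\begin{thm}
\label{thm:equivalence}
The following statements are equivalent:
\begin{enumerate}
\item $\xS$ is terminating,
\item $\xR_\xS$ is canonical,
\item $\xE_\xS$ has a finite reduced canonical TRS,
\item $\xE_\xS$ has a canonical TRS.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmata~\ref{lem:Sterminating}, \ref{lem:Sinvariant} and~\ref{lem:invariant}
show that (1) implies (2). Since $\xR_\xS$ is finite, (2) implies (3) by
\cite{M83}. Clearly (3) implies (4), and (4) implies (1) by
Lemma~\ref{lem:simulation}.
\end{proof}

Together with Theorem~\ref{thm:SW}, this yields the main result of the
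section.

\begin{thm}
\label{thm:undecidable}
It is undecidable whether the theory of a given finite set of semigroup
identities has a canonical TRS. The same is true for finite canonical TRSs
and for finite reduced canonical TRSs. All three problems remain undecidable
if the given set contains an identity of the form
$z_1 \cdots z_N\,z \approx z_1 \cdots z_N$. \qed
\end{thm}

\section{Conclusion}
\label{sec:conclusion}

We have answered Baader's question with a reduced canonical TRS of five rules
which is not length decreasing (Theorem~\ref{thm:baader}). Its theory cannot
be presented canonically without duplication, nor by rewriting modulo
associativity (Theorem~\ref{thm:other}). The interplay of duplication and
associativity moreover makes the existence of a canonical TRS undecidable,
even for locally finite semigroup theories whose normal forms are known in
advance (Theorem~\ref{thm:undecidable}).

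Our constructions rely on two features, which suggest directions for future
work. First, the duplicating rules are not left-linear. We do not know
whether a left-linear reduced canonical TRS for a semigroup theory must be
length decreasing. Second, the truncation rules erase variables. It would be
interesting to obtain analogous results for theories in which both sides of
every identity contain the same variables.

\end{document}
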